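\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\II}{\mathbb I}
\newcommand{\IR}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\title[Non-separable convex sets in linear metric spaces]{A short topological classification of\\ non-separable convex sets in linear metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Banakh--Cauty theorem that non-separable completely metrizable convex sets in Fr\'echet spaces are homeomorphic to Hilbert spaces. The conditions of Toru\'nczyk's characterization are checked directly, by pushing points along a single ray. The argument needs no Banach space theory and applies to convex absolute retracts in arbitrary linear metric spaces, which answers two questions of Banakh and Cauty.
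\end{abstract}
\maketitle

The topological classification of closed convex sets in Fr\'echet spaces was obtained in two stages. The separable sets were classified by Klee \cite{Klee} and by Dobrowolski and Toru\'nczyk \cite{DT1}, \cite{DT2}. The non-separable case, which is Problem LS10 of the list \cite{Ge}, was settled some thirty years later in \cite{BC}:

\begin{theorem}[Banakh--Cauty]\label{BC}
If a convex set in a Fr\'echet space is completely metrizable and not separable, then it is homeomorphic to a Hilbert space.
\end{theorem}

Here a {\em linear metric space} is a metrizable real topological vector space, and a {\em Fr\'echet space} is one that is complete and locally convex. All maps are continuous, $\II=[0,1]$, $\IR_+=[0,\infty)$, and $\ell_2(\kappa)$ is the Hilbert space of infinite density $\kappa$.

The proof in \cite{BC} passes to a convex cone, maps it into $c_0$ by means of an operator version of the Josefson--Nissenzweig Theorem, establishes a metric approximation property, converts it into a topological one by an infinite induction, and finally applies a criterion of Banakh and Zarichnyy \cite{BZ}. Our proof needs none of these steps, and gives more.

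\begin{theorem}\label{main}
Let $C$ be a convex set of uncountable density $\kappa$ in a linear metric space. If $C$ is a completely metrizable absolute retract, then $C$ is homeomorphic to $\ell_2(\kappa)$.
\end{theorem}

Convex sets in Fr\'echet spaces are absolute retracts by Dugundji's Theorem \cite[II.3.1]{BP}, so Theorem~\ref{main} contains Theorem~\ref{BC}. It also answers Problem~1 of \cite{BC}. Together with the separable case \cite{DT1}, \cite{DT2}, it answers Problem~2 of \cite{BC}: a complete linear metric space that is an absolute retract is homeomorphic to a Hilbert space.

The one deep result that we use is the characterization of Hilbert spaces from \cite{Tor1}, \cite{Tor2}, on which the proof in \cite{BC} also depends. We quote it in the form given in \cite[Theorem~3.1]{BZ} and \cite[\S2]{Ko}.

\begin{theorem}[Toru\'nczyk]\label{Tor}
A completely metrizable absolute retract of infinite density $\kappa$ is homeomorphic to $\ell_2(\kappa)$ if and only if it has LFAP and the $\kappa$-discrete $m$-cells property for all $m\in\w$.
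\end{theorem}

Two maps $f,g$ into a space $X$ are {\em $\U$-near}, for an open cover $\U$ of $X$, if each pair $\{f(p),g(p)\}$ lies in a member of $\U$. The space $X$ has
\begin{itemize}
\item {\em LFAP} (the {\em locally finite approximation property}) if every open cover $\U$ admits maps $f_n:X\to X$, $n\in\w$, that are $\U$-near to $\id_X$ and whose images form a locally finite family $(f_n(X))_{n\in\w}$ in $X$;
\item the {\em $\kappa$-discrete $m$-cells property} if for every open cover $\U$ and all maps $u_\alpha:\II^m\to X$, $\alpha<\kappa$, there are maps $v_\alpha:\II^m\to X$, $\U$-near to $u_\alpha$, such that each point of $X$ has a neighborhood meeting $v_\alpha(\II^m)$ for at most one $\alpha$.
\end{itemize}

Thus Theorem~\ref{main} reduces to the following statement, whose proof is completed in Section~\ref{s:pf}.

\begin{theorem}\label{approx}
Every convex set of uncountable density $\kappa$ in a linear metric space has LFAP and the $\kappa$-discrete $m$-cells property for all $m\in\w$.
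\end{theorem}

The main step is Lemma~\ref{push}. A point that is pushed along a ray stays in one coset of the separable subspace $Y$ spanned by the ray. So the paracompactness of the quotient by $Y$ can do the work that linear functionals do in \cite{BC}.

Several ingredients come from earlier work. Translating points along paths is the method of \cite{DT2}, and translation vectors that run through the segments between consecutive terms of a sequence are used in \cite{BC}. The passage to the quotient was suggested by the Bartle--Graves decomposition $L\cong Y\times L/Y$ of a Fr\'echet space (see \cite{BP}), although we do not use that decomposition. The idea of merging countably many discrete families of cells with the help of LFAP is taken from \cite{BZ}.

\section{Separated rays}

From now on $L$ is a linear metric space. By \cite[1.24]{Ru}, its topology is generated by a metric $d(x,y)=\|x-y\|$ such that
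$$\|x+y\|\le\|x\|+\|y\|\quad\text{and}\quad\|tx\|\le\|x\|\ \text{ for }|t|\le1.$$
For each linear subspace $E\subset L$ the function $x\mapsto d(x,E)$ satisfies the same two inequalities and is constant on the cosets of $E$. A set $A\subset L$ is {\em bounded} if $\sup_{a\in A}\|ta\|\to0$ as $t\to0$.

We call a map $\gamma:\IR_+\to L$ a {\em separated ray} if there is $\e>0$ such that
\begin{equation}\label{sep}
\|\gamma(s)-\gamma(s')\|\ge\e\quad\text{whenever}\quad|s-s'|\ge2.
\end{equation}

\begin{lemma}\label{ray}
Every non-separable convex set $C\subset L$ admits a separated ray $\gamma:\IR_+\to C$ with bounded image.
\end{lemma}

\begin{proof}
There is $\delta>0$ such that for every countable $S\subset C$ some $x\in C$ has $d(x,\spa S)\ge\delta$. Otherwise, taking $\delta=1,\frac12,\frac13,\dots$, we would find that $C$ lies in the closed span of a countable set. So we can choose points $x_\alpha\in C$, $\alpha<\w_1$, with $d(x_\alpha,\spa\{x_\beta:\beta<\alpha\})\ge\delta$.

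Since $\|x_\alpha/j\|\to0$ as $j\to\infty$ for each $\alpha$, there are uncountable sets $\w_1\supset A_0\supset A_1\supset\cdots$ and numbers $t_k>0$ such that $\|t_kx_\alpha\|<2^{-k}$ for all $\alpha\in A_k$. Pick $\alpha_0<\alpha_1<\cdots$ with $\alpha_n\in A_n$, and put $z_n=x_{\alpha_n}$ and $E_n=\spa\{z_i:i<n\}$. Then $d(z_n,E_n)\ge\delta$. The set $\{z_n:n\in\w\}$ is bounded, because $\|t_kz_n\|<2^{-k}$ for all $n\ge k$. Hence the map $\gamma:\IR_+\to C$ given by
$$\gamma(n+a)=(1-a)z_n+az_{n+1},\qquad n\in\w,\ a\in\II,$$
has bounded image, and there is an integer $p\ge2$ with $\|(z_{n+1}-z_n)/p\|\le\delta/2$ for all $n$.

If $a\le1/p$, then
$$d(\gamma(n+a),E_n)\ge d(z_n,E_n)-\|a(z_{n+1}-z_n)\|\ge\delta/2\ge\delta/p.$$
If $a\ge1/p$, then
$$d(\gamma(n+a),E_n)\ge d(az_{n+1},E_{n+1})\ge d(z_{n+1}/p,E_{n+1})\ge\delta/p.$$
Since $\gamma(s')\in E_n$ for $s'\le n-1$, condition (\ref{sep}) holds with $\e=\delta/p$.
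\end{proof}

\section{LFAP in convex sets containing a ray}

We shall twice use the following standard fact.

\begin{lemma}\label{sel}
Let $X$ be a metrizable space and let $J(x)\subset\IR$, $x\in X$, be convex sets. If $X$ is covered by open sets $O$ with $\bigcap_{x\in O}J(x)\ne\emptyset$, then there is a map $\varphi:X\to\IR$ with $\varphi(x)\in J(x)$ for all $x\in X$.
\end{lemma}

\begin{proof}
Pick $c_O\in\bigcap_{x\in O}J(x)$ and put $\varphi=\sum_Oc_O\lambda_O$, where $(\lambda_O)$ is a locally finite partition of unity subordinated to the cover.
\end{proof}

\begin{lemma}\label{push}
For every separated ray $\gamma:\IR_+\to L$ there are maps $\varphi_n:L\to\IR_+$, $n\in\w$, such that the images of the maps
$$h_n:L\to L,\qquad h_n(x)=x+\gamma(\varphi_n(x)),$$
form a locally finite family in $L$.
\end{lemma}

\begin{proof}
Take $\e$ from (\ref{sep}) and let $B(x)$ denote the open $\frac\e4$-ball centered at $x\in L$. The closed linear span $Y$ of $\gamma(\IR_+)$ has a countable dense subset $\{y_i:i\in\w\}$. The quotient map $q:L\to L/Y$ is open, and $L/Y$ is metrizable and hence paracompact. So $L/Y$ has a locally finite open cover $\V$ such that each $V\in\V$ lies in $q(B(x_V))$ for some $x_V\in L$. The open sets
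$$W_{V,i}=q^{-1}(V)\cap B(x_V+y_i),\qquad V\in\V,\ i\in\w,$$
cover $L$. Indeed, if $q(x)\in V$, then $\|x-x_V-y\|<\e/4$ for some $y\in Y$, and we can take $y$ among the points $y_i$.

Fix $n\in\w$. For $x\in L$ consider the convex set
$$J(x)=\{\sigma\in\IR_+: x+\gamma(s)\notin W_{V,i}\text{ for all }s\ge\sigma,\ V\in\V,\ i\le n\}.$$
Each $x_0\in L$ has an open neighborhood $O\subset B(x_0)$ such that $q(O)$ meets only finitely many members of $\V$. Suppose that $x\in O$ and $x+\gamma(s)\in W_{V,i}$ with $i\le n$. Then $q(x)=q(x+\gamma(s))\in V$, which leaves finitely many possibilities for the pair $(V,i)$. Moreover,
$$\|\gamma(s)-(x_V+y_i-x_0)\|<\e/2,$$
and by (\ref{sep}), for a fixed pair $(V,i)$ any two solutions $s$ of this inequality differ by less than $2$. Thus $s$ is bounded by a constant independent of $x\in O$, and all larger numbers belong to $\bigcap_{x\in O}J(x)$.

Lemma~\ref{sel} now gives a map $\varphi_n$ with $\varphi_n(x)\in J(x)$ for all $x\in L$. By the definition of $J(x)$, the set $W_{V,i}$ can meet $h_n(L)$ only if $n<i$.
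\end{proof}

Next we rescale the maps $h_n$ so that they preserve a given convex set and move its points only slightly.

\begin{lemma}\label{LFAP}
Let $C\subset L$ be convex, let $\gamma:\IR_+\to C$ be a separated ray with bounded image, and let $\U$ be an open cover of $C$. There are maps $\tau:C\to(0,\frac12]$ and $\psi_n:C\to\IR_+$, $n\in\w$, such that the maps
\begin{equation}\label{fn}
f_n:C\to C,\qquad f_n(x)=(1-\tau(x))\,x+\tau(x)\,\gamma(\psi_n(x)),
\end{equation}
are $\U$-near to $\id_C$ and the family $(f_n(C))_{n\in\w}$ is locally finite in $C$.
\end{lemma}

\begin{proof}
For $x\in C$ let $J(x)$ be the convex set of all $\sigma\in(0,\frac12]$ for which some member of $\U$ contains $\{(1-t)x+t\gamma(s):0\le t\le\sigma,\ s\in\IR_+\}$. The inequality
$$\|(1-t)x+t\gamma(s)-x_0\|\le\|x-x_0\|+\|t\gamma(s)\|+\|tx_0\|$$
and the boundedness of $\gamma(\IR_+)$ show that a small $\sigma>0$ belongs to $J(x)$ for all $x$ close to a given $x_0\in C$. By Lemma~\ref{sel}, there is a map $\tau$ with $\tau(x)\in J(x)$ for all $x\in C$. With $\varphi_n$ and $h_n$ as in Lemma~\ref{push}, put
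$$w(x)=\frac{1-\tau(x)}{\tau(x)}\,x\quad\text{and}\quad\psi_n=\varphi_n\circ w.$$
Then each $f_n$ is $\U$-near to $\id_C$, and $f_n(x)=\tau(x)\,h_n(w(x))$.

If $(f_n(C))_{n\in\w}$ is not locally finite in $C$, then there are numbers $n_k\to\infty$ and points $x_k,y\in C$ with $f_{n_k}(x_k)\to y$. We may assume that $\tau(x_k)\to t\in[0,\frac12]$. If $t>0$, then $h_{n_k}(w(x_k))\to y/t$, contrary to Lemma~\ref{push}. If $t=0$, then the second summand in (\ref{fn}) tends to zero, as $\gamma(\IR_+)$ is bounded. Hence $x_k\to y$ and $t=\tau(y)>0$, which is again a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{approx}}\label{s:pf}

Let $C\subset L$ be a convex set of uncountable density $\kappa$, and take a ray $\gamma:\IR_+\to C$ from Lemma~\ref{ray}. By Lemma~\ref{LFAP}, $C$ has LFAP.

To check the $\kappa$-discrete $m$-cells property, fix an open cover $\U$ of $C$ and maps $u_\alpha:\II^m\to C$, $\alpha<\kappa$. Let $\V$ be an open star-refinement of $\U$, and let $f_n$ be the maps (\ref{fn}) given by Lemma~\ref{LFAP} for the cover $\V$. We define maps $v_\alpha:\II^m\to C$ and numbers $n_\alpha\in\w$ by induction on $\alpha<\kappa$.

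The closed linear span $E$ of the set $\gamma(\IR_+)\cup u_\alpha(\II^m)\cup\bigcup_{\beta<\alpha}v_\beta(\II^m)$ has density at most $\max\{|\alpha|,\w\}<\kappa$, so there is a point $z\in C\setminus E$. By the compactness of $\II^m$, for some $t\in(0,1)$ the map $u'=(1-t)u_\alpha+tz$ is $\V$-near to $u_\alpha$. Choose $n_\alpha$ with $2^{-n_\alpha}\le d(\frac12tz,E)$ and put $v_\alpha=f_{n_\alpha}\circ u'$. This map is $\U$-near to $u_\alpha$. By (\ref{fn}), each of its values lies in $c\,tz+E$ for some $c\in[\frac12,1]$, and so is at distance at least $2^{-n_\alpha}$ from $E$. Therefore
\begin{equation}\label{far}
d\big(v_\alpha(\II^m),v_\beta(\II^m)\big)\ge2^{-n_\alpha}\quad\text{for all }\beta<\alpha.
\end{equation}

Now let $x\in C$. There are a number $N$ and a neighborhood $O\subset C$ of $x$ that misses $f_n(C)$ for all $n>N$. Shrink $O$ so that its diameter is less than $2^{-N}$. Since $v_\alpha(\II^m)\subset f_{n_\alpha}(C)$, the set $O$ can meet $v_\alpha(\II^m)$ only if $n_\alpha\le N$, and by (\ref{far}) this happens for at most one $\alpha$. This proves Theorem~\ref{approx}, and with it Theorems~\ref{main} and \ref{BC}.\qed

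\section{An Open Problem}

The argument of Section~\ref{s:pf} works equally well for the Hilbert cube $\II^\w$ in place of $\II^m$. For $\kappa=\w$ the resulting property alone characterizes $\ell_2$ among separable completely metrizable absolute retracts \cite{Tor1}. For uncountable $\kappa$ we do not know the answer to the corresponding question, which we believe goes back to Toru\'nczyk.

\begin{problem}
Must a completely metrizable absolute retract of uncountable density $\kappa$ with the $\kappa$-discrete $\w$-cells property have LFAP?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BC} T.~Banakh, R.~Cauty, {\em Topological classification of closed convex sets in Fr\'echet spaces}, Studia Math. {\bf 205} (2011), 1--11; arXiv:1006.3092.

\bibitem{BZ} T.~Banakh, I.~Zarichnyy, {\em Topological groups and convex sets homeomorphic to non-separable Hilbert spaces}, Cent. Eur. J. Math. {\bf 6} (2008), 77--86.

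\bibitem{BP} C.~Bessaga, A.~Pe\l czy\'nski, {\em Selected Topics in Infinite-Dimensional Topology}, PWN, Warsaw, 1975.

\bibitem{DT1} T.~Dobrowolski, H.~Toru\'nczyk, {\em On metric linear spaces homeomorphic to $l_2$ and compact convex sets homeomorphic to $Q$}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. {\bf 27} (1979), 883--887.

\bibitem{DT2} T.~Dobrowolski, H.~Toru\'nczyk, {\em Separable complete ANR's admitting a group structure are Hilbert manifolds}, Topology Appl. {\bf 12} (1981), 229--235.

\bibitem{Ge} R.~Geoghegan (ed.), {\em Open problems in infinite-dimensional topology}, Topology Proc. {\bf 4} (1979), 287--338.

\bibitem{Klee} V.~Klee, {\em Some topological properties of convex sets}, Trans. Amer. Math. Soc. {\bf 78} (1955), 30--45.

\bibitem{Ko} K.~Koshino, {\em On a hyperspace of compact subsets which is homeomorphic to a non-separable Hilbert space}, arXiv:1508.05557.

\bibitem{Ru} W.~Rudin, {\em Functional Analysis}, 2nd ed., McGraw-Hill, New York, 1991.

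\bibitem{Tor1} H.~Toru\'nczyk, {\em Characterizing Hilbert space topology}, Fund. Math. {\bf 111} (1981), 247--262.

\bibitem{Tor2} H.~Toru\'nczyk, {\em A correction of two papers concerning Hilbert manifolds}, Fund. Math. {\bf 125} (1985), 89--93.

\end{thebibliography}

\end{document}
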